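\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}\newcommand{\op}{\mathrm{op}}
\newcommand{\Fell}{\mathbf F}\newcommand{\Kell}{\mathbf K}
\newcommand{\cI}{\mathcal I}\newcommand{\cA}{\mathcal A}\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}\DeclareMathOperator{\TV}{TV}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1}\enspace}

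\begin{document}
\title{A Short Proof of the Minimax Rate for Linear Functionals in
Proportionally High-Dimensional Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear regression with $p=\gamma n$ covariates, $\gamma>1$, whose
design covariance is unknown and has eigenvalues in $[\ell,L]$. \citet{Lu2026}
proved that, without sparsity, a linear functional of the coefficients has
minimax squared error of order $n^{-\alpha(\kappa,\gamma)}$, where
$\kappa=L/\ell$ and $\alpha$ is given by elliptic integrals. We give a short,
self-contained proof of both bounds, with no logarithmic loss. For the upper
bound, we write the error of a $U$-statistic estimator as a polynomial in a
single Hilbert-space contraction and apply von Neumann's inequality. This uses
no random matrix theory, and needs only four moments of the design and two of
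the noise. For the lower bound, we keep Lu's Gaussian mixture and obtain all of
its parameters from one explicit rational function.
\end{abstract}

\section{Introduction}\label{sec:intro}

A single coefficient of a regression can often be estimated even when the whole
coefficient vector cannot. We consider the model $Y=X\beta+\varepsilon$ with $n$
observations and $p$ covariates, and the target $\beta_v=\langle v,\beta\rangle$
for a known unit vector $v$. The ratio $\gamma=p/n$ exceeds one, the design
covariance $\Sigma$ is unknown, and no sparsity is imposed on $\beta$ or
$\Sigma^{-1}$.

When sparsity is available, the debiased Lasso \citep{ZhangZhang2014} attains
the parametric rate. When $p\log^2n=o(n)$, higher-order corrections attain it
without sparsity \citep{ChangKuchibhotla2026}. For $p>n$, \citet{KongValiant2018}
and \citet{ChenLiuMukherjee2024} replace $\Sigma^{-1}$ by a polynomial in
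$\Sigma$ and estimate each power without bias. The latter paper obtains
consistent estimates of individual coefficients in this way, but not the optimal
rate.

The optimal rate was found by \citet{Lu2026}, whose paper is the closest to
ours. For the family $\mathcal P$ and the exponent $\alpha(\kappa,\gamma)\in(0,1)$
defined in Section~\ref{sec:setup}, its main theorem is
\begin{equation}\label{eq:main}
 \inf_{\widetilde\beta_v}\ \sup_{P\in\mathcal P}\
 \E_P(\widetilde\beta_v-\beta_v)^2\asymp n^{-\alpha(\kappa,\gamma)},
\end{equation}
with the lower bound valid already for Gaussian data. Lu's upper bound uses a
contour integral of ridge estimators with data-driven complex penalties, called
the Bocca estimator. Its analysis requires the anisotropic local law of
\citet{KnowlesYin2017} near the edge of the spectrum, an inversion of the
empirical Stieltjes transform, and a sixth-order cumulant expansion. Lu's lower
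bound uses a Gaussian mixture whose determinant weight goes back to
\citet{VerzelenGassiat2018} and \citet{KongValiant2018}.

This paper gives a simpler proof of \eqref{eq:main}. The argument for the upper
bound is different from Lu's. We return to the $U$-statistics of
\citet{ChenLiuMukherjee2024} and show that they are generated by the powers of
one operator, which lies within distance about $\sqrt\gamma L$ of $L$ times the
identity. Von Neumann's inequality then controls the variance by the size of the
polynomial on the circle $|z-L|=\sqrt\gamma L$. The polynomial we use is a Taylor
truncation of Lu's hyperbolic cosine filter. The argument for the lower bound is
a streamlined version of Lu's. Instead of constructing spectral measures and then
estimating their transform, we write down the transform, a rational function in
the tradition of Zolotarev \citep[see][]{Akhiezer1990}, and read off its poles
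and residues. It is uniformly small on the whole sample spectrum, so no
information on the density of sample eigenvalues is needed.

No result of \citet{Lu2026} is assumed. The outside tools are classical and are
stated where they are used: von Neumann's inequality, the Hoeffding
decomposition, the extreme singular values of a Gaussian matrix, the Jacobian of
$V\mapsto V^\top V$, and basic properties of Jacobi's function $\operatorname{sn}$.
We do not treat the further results of \citet{Lu2026} on asymptotic normality and
debiasing.

\noindent{\bf Paper organization.} Section~\ref{sec:setup} gives the model and the
exponent. Sections~\ref{sec:upper} and~\ref{sec:lower} state the upper and lower
bounds, and Appendices~\ref{app:upper} and~\ref{app:lower} prove them. The four
lemmas used there are proved in Appendices~\ref{app:variance}--\ref{app:elliptic}.

\noindent{\bf Notation.} We write $[n]=\{1,\ldots,n\}$, and $\|\cdot\|_2$,
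$\|\cdot\|_\op$, $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms.
For a random vector, $\|\psi\|=(\E\|\psi\|_2^2)^{1/2}$. For a function $f$ on
$E\subseteq\C$, $\|f\|_E=\sup_E|f|$, and $\TT$ is the unit circle. The symbol
$\Av_{\cI}$ denotes the average over all tuples $(i_1,\ldots,i_k)$ of distinct
elements of $\cI$, and $\Av=\Av_{[n]}$. The constants $C$ and those implied by
$\lesssim$ and $\asymp$ depend only on the fixed model constants. All statements
are for sufficiently large $n$.

\section{Problem Setup}\label{sec:setup}

Let $0<\ell<L$ and $B_0,\bar\sigma>0$ be fixed, let $\kappa=L/\ell$, and let
$\gamma=p/n$ stay in a fixed compact subset of $(1,\infty)$. The family
$\mathcal P=\mathcal P(n,p,\gamma,\kappa)$ consists of the laws of
\begin{equation}\label{eq:model}
 X=Z\Sigma^{1/2},\quad Y=X\beta+\varepsilon,\qquad
 \ell I_p\preceq\Sigma\preceq LI_p,\quad\|\beta\|_2\le B_0 .
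\end{equation}
The $n\times p$ matrix $Z$ has iid entries with mean zero and variance one. The
noise is independent of $Z$ and has iid entries with mean zero and variance
$\sigma^2\in(0,\bar\sigma^2]$. Both kinds of entries have $k$th absolute moments
at most fixed constants $M_k$, $k\ge3$. These constants are large enough for
$\mathcal P$ to contain the family $\mathcal G$ of all laws \eqref{eq:model} with
Gaussian $Z$ and $\varepsilon$.

We write $X_i,Z_i\in\R^p$ for the rows. For every real $p\times p$ matrix $A$,
\[
 \Var(Z_1^\top AZ_1)=(\E Z_{11}^4-1)\sum_aA_{aa}^2+\sum_{a<b}(A_{ab}+A_{ba})^2 .
\]
Hence, with $\mu=\max(M_4+1,\bar\sigma^2)$,
\begin{equation}\label{eq:quad}
 \Var(Z_1^\top AZ_1)\le\mu\|A\|_F^2\quad\text{and}\quad\sigma^2\le\mu .
\end{equation}
Replacing $(X,\beta)$ by $(X/\sqrt L,\sqrt L\beta)$ changes only constants, so
\emph{we assume from now on that $L=1$ and $\ell=1/\kappa$}.

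\subsection{Elliptic-Integral Notation}

For $0<\rho<1$, let $\Fell(\varphi\mid\rho^2)=\int_0^\varphi(1-\rho^2\sin^2y)^{-1/2}\,dy$
and $\Kell(\rho^2)=\Fell(\pi/2\mid\rho^2)$. For $0<\xi<\rho<1$, put
\begin{equation}\label{eq:alpha}
 \mathsf a(\xi,\rho)=1-\frac{\Fell(\arcsin(\xi/\rho)\mid\rho^2)}{\Kell(\rho^2)},
 \qquad
 \alpha=\alpha(\kappa,\gamma)=\mathsf a\Big(\frac{\sqrt\gamma-1}{\sqrt\gamma+1},\,
 \frac{\sqrt\gamma-1+\ell}{\sqrt\gamma+1-\ell}\Big).
\end{equation}
The function $\mathsf a$ is smooth with values in $(0,1)$, and the arguments in
\eqref{eq:alpha} stay in a compact subset of its domain.

\section{The Moment Estimator}\label{sec:upper}

Set $m=\lfloor n^{1/8}\rfloor$. Given a real polynomial
$g(z)=1+\sum_{k=1}^mg_kz^k$, define
\begin{equation}\label{eq:estimator}
 \widehat\beta_v(g)=-\sum_{k=1}^mg_kU_k,\qquad
 U_k=\Av\,Y_{i_1}(X_{i_1}^\top X_{i_2})\cdots(X_{i_{k-1}}^\top X_{i_k})(X_{i_k}^\top v).
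\end{equation}
Since $\E U_k=\beta^\top\Sigma^kv$, the bias is $-\beta^\top g(\Sigma)v$. Up to the
choice of $g$, this is the estimator of \citet{ChenLiuMukherjee2024}.

\subsection{Bias--Variance Trade-Off}

Let $\Gamma=\{z\in\C:|z-1|=\sqrt\gamma\}$. The next theorem, proved in
Appendix~\ref{app:upper}, is the counterpart for \eqref{eq:estimator} of Lu's risk
bound for the Bocca estimator.

\begin{theorem}\label{thm:generic}
Uniformly over real polynomials $g$ of degree at most $m$ with $g(0)=1$,
\[
 \sup_{P\in\mathcal P}\E_P(\widehat\beta_v(g)-\beta_v)^2
 \lesssim\|g\|_{[\ell,1]}^2+\frac{\|g\|_\Gamma^2}n .
\]
\end{theorem}

The two terms are balanced by the following polynomial, constructed in
Appendix~\ref{app:filter}.

\begin{lemma}[Polynomial filter]\label{lem:filter}
There is a real polynomial $g_*$ of degree at most $m$, depending only on
$(n,\gamma,\kappa)$, such that $g_*(0)=1$, $\|g_*\|_{[\ell,1]}^2\lesssim n^{-\alpha}$
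and $\|g_*\|_\Gamma^2\lesssim n^{1-\alpha}$.
\end{lemma}

Substituting $g_*$ into Theorem~\ref{thm:generic} gives the upper bound in
\eqref{eq:main}.

\begin{theorem}\label{thm:upper}
We have $\sup_{P\in\mathcal P}\E_P(\widehat\beta_v(g_*)-\beta_v)^2\lesssim n^{-\alpha(\kappa,\gamma)}$.
\end{theorem}

\begin{remark}
Of the assumptions on $Z$, the proof uses only that the rows are iid with
$\E Z_1Z_1^\top=I_p$ and satisfy \eqref{eq:quad}. The coordinates of a row may be
dependent, and the noise needs only two moments. On the other hand, unlike the
Bocca estimator, \eqref{eq:estimator} does not come with a fast algorithm.
\end{remark}

\section{Information-Theoretic Lower Bound}\label{sec:lower}

The matching lower bound is proved in Appendix~\ref{app:lower}. Since
$\mathcal G\subseteq\mathcal P$, it completes the proof of \eqref{eq:main}.

\begin{theorem}\label{thm:lower}
For every unit vector $v$, we have
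$\inf_{\widetilde\beta_v}\sup_{P\in\mathcal G}\E_P(\widetilde\beta_v-\beta_v)^2
\gtrsim n^{-\alpha(\kappa,\gamma)}$.
\end{theorem}

\begin{remark}
We outline the argument for $v=e_1$. Under two mixture hypotheses, the response
and the last $p-1$ columns $\mathsf X$ of the design have the same law. Given
these, the first column is Gaussian, and its two covariance matrices differ by a
multiple of $\Delta(\mathsf X\mathsf X^\top/n)$ for a rational function $\Delta$ of
our choice. The two values of $\beta_1$ differ by a multiple of $\Delta(0)$. So we
want $\Delta(0)$ to be large and $|\Delta|\lesssim n^{-1/2}$ on the sample spectrum.
The constraint $\ell I_p\preceq\Sigma\preceq I_p$ confines the poles of $\Delta$ to
a half-line and limits its residues.
\end{remark}

\appendix
\section*{Appendix}

\section{Proof of the Upper Bound}\label{app:upper}

Put $R=\sqrt\gamma\,(1+1/m)$. In dimension $p+1$, define
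\[
 W_i=\begin{pmatrix}X_iX_i^\top&0\\ \varepsilon_iX_i^\top&0\end{pmatrix},\qquad
 G_i=\frac{W_i-I_{p+1}}R,\qquad
 \bar v=\begin{pmatrix}v\\0\end{pmatrix},\qquad
 w=\begin{pmatrix}\beta\\1\end{pmatrix}.
\]
For a real polynomial $f(z)=\sum_{k=0}^mf_kz^k$ and $\cI\subseteq[n]$ with
$|\cI|>m$, let
\[
 \widehat f_{\cI}=\sum_{k=0}^mf_k\Av_{\cI}G_{i_1}\cdots G_{i_k}\bar v .
\]
The following lemma is proved in Appendix~\ref{app:variance}.

\begin{lemma}[Variance bound]\label{lem:variance}
For all such $f$ and all $u\in\R^{p+1}$,
$\Var(u^\top\widehat f_{[n]})\lesssim\|u\|_2^2\|f\|_\TT^2/n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The squared bias is $(\beta^\top g(\Sigma)v)^2\le B_0^2\|g\|_{[\ell,1]}^2$. For the
variance, note that $w^\top\bar v=\beta_v$ and $w^\top W_i=(Y_iX_i^\top,0)$, so
$U_k=\Av\,w^\top W_{i_1}\cdots W_{i_k}\bar v$. Expanding $W_i=I_{p+1}+RG_i$ gives
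$\Av\,W_{i_1}\cdots W_{i_k}=\sum_l\binom klR^l\Av\,G_{i_1}\cdots G_{i_l}$. Therefore
\[
 \beta_v-\widehat\beta_v(g)=w^\top\widehat f_{[n]},\qquad\text{where }f(z)=g(1+Rz).
\]
The maximum principle for $g(z)/(z-1)^m$ outside $\Gamma$ gives
$\|f\|_\TT\le(1+1/m)^m\|g\|_\Gamma\le e\|g\|_\Gamma$. Now apply
Lemma~\ref{lem:variance} with $u=w$.
\end{proof}

\section{Proof of the Lower Bound}\label{app:lower}

\subsection{Construction of the Two Hypotheses}

The family $\mathcal G$ is invariant under rotations of the covariates, so we take
$v=e_1$. Set
\[
 d=p-1,\qquad x_\pm=(\sqrt\gamma\pm1)^2\pm\frac1{\log n},\qquad
 b=\frac\gamma{\kappa-1}-\frac1\kappa>0 .
\]
The parameters of the mixture come from the next lemma, proved in
Appendix~\ref{app:rational}.

\begin{lemma}[Rational function]\label{lem:rational}
There are an integer $r\asymp\log n$, numbers $s_1,\ldots,s_r>b$ and a real rational
function
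\[
 \Delta(x)=\Delta_0+\sum_{k=1}^rc_k\frac x{x+s_k}
\]
such that, with $\omega_k=1-b/s_k\in(0,1)$,
\[
 \Delta_0\asymp n^{-\alpha/2},\qquad\|\Delta\|_{[x_-,x_+]}\lesssim n^{-1/2},\qquad
 \sum_k\frac{|c_k|}{\omega_k}\lesssim1,\qquad\min_k\omega_k\gtrsim(\log n)^{-2}.
\]
\end{lemma}

Following \citet{Lu2026}, draw $V=(V_1,\ldots,V_r)\in\R^{d\times r}$ from the density
\begin{equation}\label{eq:prior}
 \pi(V)\propto\det(I_d+VV^\top)^{-n/2}\exp\Big(-\frac n2\sum_ks_k\|V_k\|_2^2\Big).
\end{equation}
We need one property of this law, proved in Appendix~\ref{app:mixing}.

\begin{lemma}[Mixing matrix]\label{lem:mixing}
The event $\mathcal C=\{\sum_k(1+\ell\omega_k/2)V_kV_k^\top\preceq(\kappa-1)I_d\}$
has probability $\pi(\mathcal C)\to1$.
\end{lemma}

Let $\tau>0$ be a small constant and $a=1/(2\sqrt\kappa)$. Define
$\vartheta_0,\vartheta_1\in\R^r$ by $\vartheta_{0k}=(\tau c_k^-)^{1/2}$ and
$\vartheta_{1k}=(\tau c_k^+)^{1/2}$, where $c_k^\pm=\max(\pm c_k,0)$. Given $V$, let
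$\mathsf X\in\R^{n\times d}$ have iid rows $N(0,(I_d+VV^\top)^{-1})$. Under
hypothesis $j\in\{0,1\}$, draw $\zeta\sim N(0,aI_n)$ and
$\zeta'\sim N(0,(a+j\tau\Delta_0)I_n)$, independently of each other and of
$(V,\mathsf X)$, and set
\[
 \mathsf x=\mathsf XV\vartheta_j+\zeta+\zeta',\qquad X=(\mathsf x,\mathsf X),\qquad Y=\tau\zeta .
\]
Let $P_j$ be the law of $(X,Y)$, averaged over $V\sim\pi$.

\subsection{Le Cam's Method}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We check that the two hypotheses lie in $\mathcal G$ when $V\in\mathcal C$, and that
they are hard to distinguish.

\proofstep{Support.}
Put $\varpi_j=2a+j\tau\Delta_0$. Given $V$, the observations are iid centered
Gaussian vectors, so they follow a Gaussian linear model. Regressing $\zeta$ on
$\zeta+\zeta'=\mathsf x-\mathsf XV\vartheta_j$ gives its parameters
\begin{equation}\label{eq:beta}
 \beta^{(j)}=\frac{\tau a}{\varpi_j}\begin{pmatrix}1\\-V\vartheta_j\end{pmatrix},
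 \qquad\sigma_j^2=\tau^2a\Big(1-\frac a{\varpi_j}\Big)>0 .
\end{equation}
For $V\in\mathcal C$ we have $\|V\vartheta_j\|_2^2\le(\kappa-1)\tau\sum_k|c_k|\lesssim\tau$.
Hence $\|\beta^{(j)}\|_2\le B_0$ and $\sigma_j\le\bar\sigma$ if $\tau$ is small. The
quadratic form of $\Sigma^{-1}$ at $(u_0,u)\in\R\times\R^d$ is
\begin{equation}\label{eq:precision}
 \|u\|_2^2+\|y\|_2^2+(u_0-\vartheta_j^\top y)^2/\varpi_j,\qquad y=V^\top u .
\end{equation}
As $1/\varpi_j\to\sqrt\kappa\in(1,\kappa)$, the last term lies between
$u_0^2-C(\vartheta_j^\top y)^2$ and $\kappa u_0^2+C(\vartheta_j^\top y)^2$. By the
Cauchy--Schwarz inequality, for small $\tau$,
\[
 C(\vartheta_j^\top y)^2\le C\tau\Big(\sum_k\frac{|c_k|}{\omega_k}\Big)\sum_k\omega_ky_k^2
 \le\frac\ell2\sum_k\omega_ky_k^2 .
\]
The right side is at most $\|y\|_2^2$, and on $\mathcal C$ it is also at most
$(\kappa-1)\|u\|_2^2-\|y\|_2^2$. Thus \eqref{eq:precision} gives
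$I_p\preceq\Sigma^{-1}\preceq\kappa I_p$, and the law given $V\in\mathcal C$ belongs
to $\mathcal G$.

\proofstep{Total variation.}
The pair $(\mathsf X,Y)$ has the same law under $P_0$ and $P_1$. The determinant in
\eqref{eq:prior} cancels the one in the density of $\mathsf X$ given $V$. Hence, given
$(\mathsf X,Y)$, the columns $V_k$ are independent with laws
$N(0,(ns_kI_d+\mathsf X^\top\mathsf X)^{-1})$. Writing
$S=\mathsf X\mathsf X^\top/n$, we find that $\mathsf x$ is conditionally
$N(\zeta,\mathcal V_j)$, where
\[
 \mathcal V_j=(a+j\tau\Delta_0)I_n+\sum_k\vartheta_{jk}^2S(S+s_kI_n)^{-1}\succeq aI_n,
 \qquad\mathcal V_1-\mathcal V_0=\tau\Delta(S).
\]
The two Kullback--Leibler divergences between these conditional laws sum to
\[
 \frac{\tau^2}2\tr\big(\mathcal V_0^{-1}\Delta(S)\mathcal V_1^{-1}\Delta(S)\big)
 \le\frac{\tau^2}{2a^2}\|\Delta(S)\|_F^2,
\]
which is at most $C\tau^2$ if the spectrum of $S$ lies in $[x_-,x_+]$.

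To see that this has probability tending to one, write
$\mathsf X=\mathsf Z(I_d+VV^\top)^{-1/2}$ with $\mathsf Z$ standard Gaussian and
independent of $V$. If $\Pi$ projects onto the orthogonal complement of the columns
of $V$, then $\mathsf Z\Pi\mathsf Z^\top\preceq nS\preceq\mathsf Z\mathsf Z^\top$. The
singular values of an $n\times d'$ standard Gaussian matrix, $d'\ge n$, are all within
$\sqrt n+t$ of $\sqrt{d'}$ with probability at least $1-2e^{-t^2/2}$
\citep[Theorem~II.13]{DavidsonSzarek2001}. Taking $d'\in\{d-r,d\}$ and $t=n^{1/4}$
proves the claim. Pinsker's inequality now gives
$\TV(P_0,P_1)\le C\tau+o(1)\le1/2$ for small $\tau$.

\proofstep{Conclusion.}
By \eqref{eq:beta}, $\beta_1^{(j)}$ does not depend on $V$, and
$\epsilon=\beta_1^{(0)}-\beta_1^{(1)}\asymp\Delta_0$. If an estimator has maximal risk
$\mathcal R$ over $\mathcal G$, then Markov's inequality gives
\[
 \frac12\le1-\TV(P_0,P_1)
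 \le\sum_{j=0}^1P_j\big(|\widetilde\beta_1-\beta_1^{(j)}|\ge\epsilon/2\big)
 \le\frac{8\mathcal R}{\epsilon^2}+2\pi(\mathcal C^c).
\]
Hence $\mathcal R\gtrsim\Delta_0^2\gtrsim n^{-\alpha}$.
\end{proof}

\section{Variance of the Matrix \texorpdfstring{$U$}{U}-Statistics}\label{app:variance}

Here $\E_i$ integrates out the $i$th observation $(Z_i,\varepsilon_i)$. If $H$ is a
matrix-valued function of one observation, $H_i$ denotes its value at the $i$th.

\subsection{A Leave-One-Out Inequality}

The following is a discrete analogue of the $L^2$ bound for the Skorokhod integral
\citep[Section~1.3]{Nualart2006}.

\begin{lemma}\label{lem:loo}
Let $H$ be a centered, square-integrable matrix of any shape. For $i\in\cI$, let
$\psi^i$ be a square-integrable random vector that does not depend on observation
$i$. Then
\[
 \Big\|\sum_iH_i\psi^i\Big\|^2\le\|\E H^\top H\|_\op\sum_i\|\psi^i\|^2
 +\sum_{i\ne j}\sum_{a,b}\big\|\E_j[(H_j)_{ab}\,\psi^i]\big\|^2 .
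\]
\end{lemma}

\begin{proof}
Expand the square. By independence, the terms $i=j$ are bounded by the first sum.
For $i\ne j$, condition on all observations other than $i$ and $j$. Then
$(H_j)_{ac}\psi^i_b$ depends only on observation $j$, and $(H_i)_{ab}\psi^j_c$ only on
observation $i$. Thus
\[
 \E\langle H_i\psi^i,H_j\psi^j\rangle
 =\sum_{a,b,c}\E\Big[\E_j\big[(H_j)_{ac}\psi^i_b\big]\,\E_i\big[(H_i)_{ab}\psi^j_c\big]\Big].
\]
Use $xy\le(x^2+y^2)/2$ and sum over $i\ne j$.
\end{proof}

Call a centered matrix $H$ \emph{regular} if $\Var\tr(A^\top H)\le\mu\|A\|_F^2$ for all
$A$. For a scalar random variable $\chi$ and $A=\E[\chi H]$, we have
$\|A\|_F^2=\Cov(\chi,\tr A^\top H)$. So regularity and the Cauchy--Schwarz inequality
imply
\begin{equation}\label{eq:bessel}
 \|\E[\chi H]\|_F^2\le\mu\Var\chi .
\end{equation}
Let $\bar G=\E G_1=-\diag(I_p-\Sigma,1)/R$, so that $\|\bar G\|_\op\le\gamma^{-1/2}$. By
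\eqref{eq:quad} and $\Sigma\preceq I_p$, the matrices
\[
 H^Z_i=Z_iZ_i^\top-I_p,\qquad H^\varepsilon_i=\varepsilon_iX_i^\top,\qquad
 H^G_i=G_i-\bar G=\frac1R\begin{pmatrix}\Sigma^{1/2}H_i^Z\Sigma^{1/2}&0\\H_i^\varepsilon&0\end{pmatrix}
\]
are regular. For the last one, note that its two nonzero blocks are uncorrelated.

\subsection{The Contraction}

Fix $\cI\subseteq[n]$ with $N=|\cI|\ge n-4$. A square-integrable vector-valued function
of the observations in $\cI$ has a unique Hoeffding decomposition
$\psi=\sum_{J\subseteq\cI}\psi_J$, in which $\psi_J$ depends only on the observations in
$J$ and $\E_i\psi_J=0$ for $i\in J$. The components are orthogonal
\citep[Section~11.4]{vanderVaart1998}. For a regular $H$, define the creation operator
\[
 \cA_H\psi=\sum_{|J|<m}\frac1{N-|J|}\sum_{i\in\cI\setminus J}H_i\psi_J .
\]
It equals $\sum_iH_i\psi^i$ with $\psi^i=\sum_{J\not\ni i,\,|J|<m}\psi_J/(N-|J|)$. By
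orthogonality,
\[
 \sum_i\|\psi^i\|^2\le\frac{\|\psi\|^2}{N-m},\qquad
 \sum_j\|\psi^i-\E_j\psi^i\|^2\le m\|\psi^i\|^2 .
\]
Applying \eqref{eq:bessel} in observation $j$ to each coordinate of $\psi^i$ gives
$\sum_{a,b}\|\E_j[(H_j)_{ab}\psi^i]\|^2\le\mu\|\psi^i-\E_j\psi^i\|^2$. So
Lemma~\ref{lem:loo} yields
\begin{equation}\label{eq:creation}
 \|\cA_H\|_\op^2\le\frac{\|\E H^\top H\|_\op+\mu m}{N-m}.
\end{equation}

\begin{lemma}\label{lem:contraction}
The operator $\cT=\cT_{\cI}=\bar G+\cA_{H^G}$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] For $k\le m$ and deterministic matrices $C_0,\ldots,C_k$,
\[
 \Av_{\cI}C_0G_{i_1}C_1\cdots G_{i_k}C_k\bar v=C_0\cT C_1\cdots\cT C_k\bar v .
\]
In particular, $\widehat f_{\cI}=f(\cT)\bar v$.
\item[\textup{(ii)}] For every real polynomial $f$, $\|f(\cT)\|_\op\le\|f\|_\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand $G_i=\bar G+H^G_i$ on the left and $\cT=\bar G+\cA_{H^G}$ on the right. A term
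on the left with $l$ centered factors is an average over distinct $l$-tuples. The
corresponding term on the right is the same average. Indeed, $H_i\psi_J$ is a Hoeffding
component indexed by $J\cup\{i\}$, so successive applications of $\cA_{H^G}$ each sum
over one new index, with weights $1/N,\ldots,1/(N-l+1)$.

(ii) Von Neumann's inequality \citep{vonNeumann1951} states that
$\|f(\cT)\|_\op\le\|f\|_\TT$ for every polynomial $f$ and every Hilbert-space operator
$\cT$ of norm at most one. It applies to real spaces by complexification, so it suffices
to show $\|\cT\|_\op\le1$. For a unit vector $u$, \eqref{eq:quad} gives
\[
 u^\top\E(H^Z)^2u\le\E\big[\|Z_1\|_2^2(u^\top Z_1)^2\big]
 =p+\Cov\big(\|Z_1\|_2^2,(u^\top Z_1)^2\big)\le p+\mu\sqrt p .
\]
Also $\|\E(H^\varepsilon)^\top H^\varepsilon\|_\op\le\mu$. By \eqref{eq:creation},
\[
 \|\cA_{H^Z}\|_\op\le R_0:=\sqrt\gamma+Cn^{-1/2},\qquad
 \|\cA_{H^\varepsilon}\|_\op\le C\sqrt{m/n}.
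\]
In block form,
\[
 R\cT=\begin{pmatrix}\mathcal B&0\\ \cA_{H^\varepsilon}&-1\end{pmatrix},\qquad
 \mathcal B=\Sigma^{1/2}\cA_{H^Z}\Sigma^{1/2}-(I_p-\Sigma).
\]
Since $0\preceq\Sigma\preceq I_p$ and $R_0\ge1$, the Cauchy--Schwarz inequality gives
\[
 |\E\langle\psi',\mathcal B\psi\rangle|
 \le R_0\|\Sigma^{1/2}\psi'\|\,\|\Sigma^{1/2}\psi\|
 +\|(I_p-\Sigma)^{1/2}\psi'\|\,\|(I_p-\Sigma)^{1/2}\psi\|
 \le R_0\|\psi'\|\,\|\psi\| .
\]
Therefore $\|R\cT\|_\op\le R_0+C\sqrt{m/n}\le R$, because $\sqrt{m/n}=o(1/m)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:variance}}

\begin{proof}
Let $\mathcal F$ be the set of real polynomials of degree at most $m$ with
$\|f\|_\TT\le1$. For $N\ge n-4$, let $\Lambda_N$ be the supremum of the standard
deviation of $u^\top\widehat f_{\cI}$ over unit vectors $u$, $f\in\mathcal F$ and
$|\cI|=N$. Lemma~\ref{lem:contraction} gives $\|\widehat f_{\cI}\|\le1$, so
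$\Lambda_N\le1$. We shall prove
\begin{equation}\label{eq:recursion}
 \Lambda_N\lesssim n^{-1/2}(1+m^2\Lambda_{N-2}),\qquad N\in\{n-2,n\}.
\end{equation}
This suffices: it gives first $\Lambda_{n-2}\lesssim m^2n^{-1/2}$ and then
$\Lambda_n\lesssim n^{-1/2}$, since $m^4\le\sqrt n$.

For $f\in\mathcal F$ and $0\le k<m$, put $f^{[k]}(z)=\sum_{l>k}f_lz^{l-k-1}$. As
$|f_l|\le1$ and $z^{k+1}f^{[k]}=f-\sum_{l\le k}f_lz^l$, we have
$\|f^{[k]}\|_\TT\le k+2$. Fix $\cI$ with $|\cI|=N$, and abbreviate $H=H^G$.

\proofstep{One centered factor.}
We first show that, for all unit vectors $u$ and $f\in\mathcal F$,
\begin{equation}\label{eq:one}
 \Big\|\frac1N\sum_{i\in\cI}u^\top H_i\widehat f_{\cI\setminus\{i\}}\Big\|
 \lesssim n^{-1/2}(1+m^2\Lambda_{N-2}).
\end{equation}
Let $\eta_i=H_i^\top u$, and for $b\in[p+1]$ let $A_b=\E[\eta_{1b}G_1]=\E[\eta_{1b}H_1]$.
Regularity and \eqref{eq:bessel} give
\[
 \|\E\eta_1\eta_1^\top\|_\op\le\mu,\qquad
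 \sum_b\|A_b\|_F^2\le\mu\sum_b\Var\eta_{1b}\le\mu^2(p+1).
\]
Fix $i\ne j$ in $\cI$ and write $\cT=\cT_{\cI\setminus\{i,j\}}$. In
$\E_j[\eta_{jb}\widehat f_{\cI\setminus\{i\}}]$, the tuples that avoid $j$ contribute
zero. In the other tuples, $G_j$ is replaced by $A_b$. Each position is occupied by $j$ in
a fraction $1/(N-1)$ of the tuples. Sorting by the number $k$ of factors to the right of
$G_j$ and using Lemma~\ref{lem:contraction}(i), we obtain
\[
 \E_j\big[\eta_{jb}\widehat f_{\cI\setminus\{i\}}\big]
 =\frac1{N-1}\sum_{k=0}^{m-1}f^{[k]}(\cT)A_b\cT^k\bar v .
\]
The vector $\cT^k\bar v$ has mean $\bar G^k\bar v$. Applying the definition of
$\Lambda_{N-2}$ to the polynomial $z^k$ and to each row of $A_b$ gives
$\|A_b\cT^k\bar v\|\le\|A_b\|_F(\gamma^{-k/2}+\Lambda_{N-2})$. By
Lemma~\ref{lem:contraction}(ii) and Minkowski's inequality,
\[
 \Big(\sum_b\big\|\E_j[\eta_{jb}\widehat f_{\cI\setminus\{i\}}]\big\|^2\Big)^{1/2}
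 \le\frac{\mu\sqrt{p+1}}{N-1}\sum_{k=0}^{m-1}(k+2)(\gamma^{-k/2}+\Lambda_{N-2})
 \lesssim\frac{1+m^2\Lambda_{N-2}}{\sqrt n}.
\]
Lemma~\ref{lem:loo}, applied to the row matrices $\eta_i^\top$ and the vectors
$\psi^i=\widehat f_{\cI\setminus\{i\}}/N$, now gives \eqref{eq:one}.

\proofstep{Telescoping.}
Averaging the identity
$G_{i_1}\cdots G_{i_l}-\bar G^l=\sum_{k=0}^{l-1}\bar G^kH_{i_{k+1}}G_{i_{k+2}}\cdots G_{i_l}$
gives
\[
 u^\top\big(\widehat f_{\cI}-\E\widehat f_{\cI}\big)
 =\sum_{k=0}^{m-1}\frac1N\sum_{i\in\cI}(\bar G^ku)^\top H_i\,\widehat{f^{[k]}}_{\cI\setminus\{i\}}.
\]
By \eqref{eq:one}, the $k$th term has norm at most
$C(k+2)\gamma^{-k/2}n^{-1/2}(1+m^2\Lambda_{N-2})$. Summing over $k$ proves
\eqref{eq:recursion}.
\end{proof}

\section{Concentration of the Mixing Matrix}\label{app:mixing}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
We use an integration by parts of the kind introduced for Wishart matrices by Stein and
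\citet{Haff1979}. If a $d\times r$ matrix $V$ has density $F(V^\top V)$, then
$Q=V^\top V$ has density proportional to $(\det Q)^{(d-r-1)/2}F(Q)$ on the positive
definite cone \citep[Theorem~2.1.14]{Muirhead1982}. Put $\gamma'=(d-r-1)/n=\gamma-o(1)$.
Under \eqref{eq:prior}, the density of $Q$ is proportional to $e^{-n\Psi(Q)/2}$, where
\begin{align*}
 \Psi(Q)&=\tr(\diag(s_k)Q)+\log\det(I_r+Q)-\gamma'\log\det Q,\\
 \nabla\Psi(Q)&=\diag(s_k)+(I_r+Q)^{-1}-\gamma'Q^{-1}.
\end{align*}

\proofstep{The mode.}
The function $y\mapsto\gamma'/y-1/(1+y)$ decreases from $\infty$ to $0$ on $(0,\infty)$
and is at most $b$ at $y=\kappa-1$. It therefore takes the value $s_k$ at a point
$D_k<\kappa-1$, and $\nabla\Psi(D)=0$ for $D=\diag(D_k)$. Moreover
$s_k\le\gamma/D_k-1/\kappa$, so
$b\omega_k\le s_k-b\le\gamma/D_k-\gamma/(\kappa-1)$. As $(\kappa-1)b/\gamma\ge\ell$, this
gives
\begin{equation}\label{eq:mode}
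 (\kappa-1)/D_k\ge1+\ell\omega_k .
\end{equation}

\proofstep{Fluctuation about the mode.}
Put $\Theta=Q-D$. Extended by zero to all symmetric matrices, $e^{-n\Psi/2}$ is
continuously differentiable, and it decays exponentially together with its gradient. The
divergence of the vector field $\Theta e^{-n\Psi/2}$ thus integrates to zero, which says
that $\E\tr(\Theta\nabla\Psi(Q))=r(r+1)/n$. On the other hand, subtracting
$\nabla\Psi(D)=0$ and using the resolvent identity,
\begin{align*}
 \tr(\Theta\nabla\Psi(Q))
 &=\gamma'\tr(\Theta Q^{-1}\Theta D^{-1})-\tr\big(\Theta(I_r+Q)^{-1}\Theta(I_r+D)^{-1}\big)\\
 &\ge(\gamma'-1)\tr(\Theta Q^{-1}\Theta D^{-1})
 =(\gamma'-1)\sum_{i=1}^r\frac{(\lambda_i-1)^2}{\lambda_i},
\end{align*}
where the $\lambda_i$ are the eigenvalues of $D^{-1/2}QD^{-1/2}$. The inequality holds
because $\tr(\Theta A\Theta B)$ is increasing in each of $A,B\succeq0$. By Markov's
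inequality, with probability $1-O(r^2/\sqrt n)$,
\[
 \Big\|\sum_kV_kV_k^\top/D_k\Big\|_\op=\max_i\lambda_i\le1+n^{-1/4}.
\]
By \eqref{eq:mode} and $\omega_k\gtrsim(\log n)^{-2}$, we have
$(1+n^{-1/4})(1+\ell\omega_k/2)\le(\kappa-1)/D_k$. So this event is contained in
$\mathcal C$.
\end{proof}

\section{Results on Elliptic Functions}\label{app:elliptic}

\subsection{Preliminaries}

Let $(\xi,\rho)$ range over a compact subset of $\{0<\xi<\rho<1\}$. Write
$\Kell=\Kell(\rho^2)$ and $\Kell'=\Kell(1-\rho^2)$, and define
\[
 h=\frac{\pi\Kell}{\Kell'},\qquad K=\Big\lceil\frac{\log n}{2h}\Big\rceil,\qquad
 t(q)=\rho\operatorname{sn}\big((1-q/h)\Kell\mid\rho^2\big).
\]
Then $h\asymp1$ and $e^{Kh}\asymp\sqrt n$. Define the increasing bijection
$\varphi:[0,\pi]\to[0,\pi/2]$ by $\Fell(\varphi(\theta)\mid1-\rho^2)=\Kell'\theta/\pi$; it
has $\varphi'\asymp1$. The periods of $\operatorname{sn}$, Jacobi's imaginary
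transformation, and the relation $\operatorname{sn}(\Fell(y\mid\rho^2)\mid\rho^2)=\sin y$
\citep[Chapter~22]{WhittakerWatson1927} take the following form for $t$.
\begin{enumerate}
\item[(E1)] The function $t$ is even, real on $\R$, and elliptic of order two with periods
$4h$ and $2\pi\ii$. Thus it takes each value in $\C\cup\{\infty\}$ at exactly one pair
$\pm q$ modulo the periods. Its critical values are $\pm\rho$ and $\pm1$, and
$t(q+2h)=-t(q)$.
\item[(E2)] For $0\le\theta\le\pi$ and $\varphi=\varphi(\theta)$,
\[
 t(\ii\theta)=\rho\,(\cos^2\varphi+\rho^2\sin^2\varphi)^{-1/2},\qquad
 t(h+\ii\theta)=-\ii\rho\tan\varphi .
\]
Hence $t$ maps the lines $\operatorname{Re}q=0$, $h$ and $\pm2h$ onto $[\rho,1]$,
$\ii\R\cup\{\infty\}$ and $[-1,-\rho]$, respectively.
\item[(E3)] We have $t(\mathsf a(\xi,\rho)h)=\xi$.
\end{enumerate}

\subsection{The Polynomial Filter}\label{app:filter}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
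Let $(\xi,\rho)$ be the arguments in \eqref{eq:alpha}. The M\"obius map
$T(z)=(\sqrt\gamma-1+z)/(\sqrt\gamma+1-z)$ sends $0$ to $\xi$, the interval $[\ell,1]$ to
$[\rho,1]$, and $\Gamma$ to $\ii\R\cup\{\infty\}$. The preimage of $[-1,-\rho]$ is
$[-\infty,1-\gamma/(1-\ell)]$, which misses the disk $|z-1|\le\gamma$. For $z$ in a
neighborhood of this disk, (E1) and (E2) show that $t(q)=T(z)$ has a solution with
$|\operatorname{Re}q|<2h$, unique up to sign and multiples of $2\pi\ii$. So
\[
 F(z)=\cosh(Kq)
\]
is well defined there; up to normalization it is the filter of \citet{Lu2026}. It is
holomorphic away from $z=\ell$ and $z=1$, and $|F|\le e^{2Kh}\lesssim n$, so these two
singularities are removable. Also $F(\bar z)=\overline{F(z)}$. By (E2) and (E3),
\[
 \|F\|_{[\ell,1]}\le1,\qquad\|F\|_\Gamma\le e^{Kh}\lesssim\sqrt n,\qquad
 F(0)=\cosh(K\alpha h)\asymp n^{\alpha/2}.
\]
By Cauchy's estimates on $|z-1|=\gamma$, the degree-$m$ Taylor polynomial $F_m$ of $F$ at
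$1$ satisfies $|F-F_m|\lesssim n\gamma^{-m/2}=o(1)$ on $|z-1|\le\sqrt\gamma$. Take
$g_*=F_m/F_m(0)$.
\end{proof}

\subsection{The Rational Function}\label{app:rational}

\begin{proof}[Proof of Lemma~\ref{lem:rational}]
Now take $\xi^2=x_-/x_+$ and $\rho^2=(x_-+b)/(x_++b)$, and put
$\alpha'=\mathsf a(\xi,\rho)$. Since
\[
 (\sqrt\gamma\pm1)^2+b=\frac{(\sqrt\gamma\pm(1-\ell))^2}{1-\ell},
\]
the pair $(\xi,\rho)$ is within $O(1/\log n)$ of the arguments in \eqref{eq:alpha}. Hence
$n^{-\alpha'}\asymp n^{-\alpha}$.

\proofstep{Construction.}
Let
\[
 x(q)=\frac{x_--x_+t(q)^2}{1-t(q)^2},\qquad
 \phi(q)=\frac{\sinh q}{\sinh Kq},\qquad
 \Phi(q)=\sum_{j\in\mathbb Z}\phi(q+2jh).
\]
By (E1), $x$ is even and elliptic of order two with periods $2h$ and $2\pi\ii$. By (E2) and
(E3), it maps the line $\operatorname{Re}q=h$ onto $[x_-,x_+]$, vanishes at $\alpha'h$,
and satisfies
\[
 s(\theta):=-x(\ii\theta)=b+(x_-+b)\tan^2\varphi(\theta),\qquad0\le\theta\le\pi .
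\]
The function $\phi$ is even, $2\pi\ii$-periodic and positive on $\R$. Moreover
\begin{equation}\label{eq:phi}
 |\phi(q)|\asymp e^{-(K-1)|\operatorname{Re}q|}\qquad\text{for }|\operatorname{Re}q|\ge\alpha'h .
\end{equation}
So the series converges, and $\Phi$ is an even meromorphic function with the same periods
as $x$. As $x$ is even of order two, it follows that $\Phi(q)=\Delta(x(q))$ for a rational
function $\Delta$. This function is real because $\Phi$ and $x$ are real on $\R$. Summing
\eqref{eq:phi} over $j$ gives
\[
 \|\Delta\|_{[x_-,x_+]}\lesssim e^{-Kh}\lesssim n^{-1/2},\qquad
 \Delta_0:=\Delta(0)=\Phi(\alpha'h)\asymp e^{-K\alpha'h}\asymp n^{-\alpha/2}.
\]

\proofstep{Poles and residues.}
Modulo the periods, the poles of $\Phi$ are the simple poles $\pm\ii\theta_k$, where
$\theta_k=k\pi/K$ and $1\le k\le r:=K-1$. In particular $\Phi$ is regular at $\ii\pi$, where
$x=\infty$. Thus $\Delta$ is finite at infinity, and its only poles are simple ones at
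$-s_k$, where $s_k=s(\theta_k)>b$. It therefore has the stated form. The bound
$\omega_k\gtrsim K^{-2}$ follows from $s_k-b\gtrsim\varphi(\theta_1)^2\gtrsim K^{-2}$.

Near $\theta_k$, the function $\Delta(-s(\theta))=\Phi(\ii\theta)$ differs from
$\sin\theta/\sin K\theta$ by a regular function. The residue of $\Delta$ at $-s_k$ is
$-c_ks_k$, so comparing residues gives $|c_k|s_k=s'(\theta_k)\sin\theta_k/K$. Hence
\[
 \frac{|c_k|}{\omega_k}=\frac{s'(\theta_k)\sin\theta_k}{K(s(\theta_k)-b)}
 =\frac{4\varphi'(\theta_k)\sin\theta_k}{K\sin2\varphi(\theta_k)}\lesssim\frac1K .
\]
In the last step, $\sin2\varphi(\theta)\asymp\sin\theta$ because $2\varphi$ is an increasing
bijection of $[0,\pi]$ with derivative $\asymp1$. Summing over $k$ completes the proof.
\end{proof}

\end{document}
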